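\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{A counting approach to box and packing dimensions of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\ubd}{\overline{\dim}_{\rm B}}
\newcommand{\lbd}{\underline{\dim}_{\rm B}}
\newcommand{\pkd}{\dim_{\rm P}}
\newcommand{\hdd}{\dim_{\rm H}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
\noindent Falconer \cite{Fal} expressed the lower and upper box-counting dimensions of almost every orthogonal projection of a compact set $E\subset\rn$ as growth rates of capacities of $E$, and showed that no projection exceeds these values. We give a short, self-contained proof in which a harmonic sum replaces both the equilibrium measures and the multiscale covering estimate of that paper. The same argument applies to H\"older and random images. We then deduce the packing dimension theorem for Borel and analytic sets, without the theorem on compact subsets that was used for this step.
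\end{abstract}

\section{Introduction}

Write $G(n,m)$ for the Grassmannian of $m$-dimensional subspaces of $\rn$, $\gamma_{n,m}$ for its rotation-invariant probability measure, and $\pi_V$ for orthogonal projection onto $V\in G(n,m)$. By the theorem of Marstrand \cite{Mar} and Mattila \cite{Mat1}, the Hausdorff dimension of a Borel set $E\subset\rn$ determines that of $\gamma_{n,m}$-almost all of its projections:
$$\hdd \pi_V E\ =\ \min\{\hdd E,m\}.$$
The usual proof, which averages an energy integral over $V$, goes back to Kaufman \cite{Kau}. Later developments are surveyed in \cite{Fal70}.

For box-counting and packing dimensions there is again an almost sure value, as Falconer and Howroyd \cite{FH} and Howroyd \cite{How} showed, but it cannot be read off from the dimension of $E$. It is known as a \emph{dimension profile}. Falconer \cite{Fal} defined the box dimension profiles $\lbd^m E$ and $\ubd^m E$ as the lower and upper growth rates of capacities $C_r^m(E)$, see \eqref{dims} below. His main theorem \cite[Theorem 2.8]{Fal} says that they bound the box dimensions of $\pi_VE$ for every $V$ and equal them for almost every $V$.

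Most of the work in that proof lies in the upper bound. An energy-minimising measure is obtained by weak compactness, and a variational argument shows that its potential is large at every point of $E$. The measure is then projected, and a decomposition into annuli, a pigeonhole choice of scale and an overlap count turn the potential estimate into a covering estimate. This route is also taken in \cite{Fal2}, and equilibrium measures remain in use in the extensions \cite{BFF,FLM}.

Here we dispense with these steps. To bound a capacity from below one needs only a single measure of small energy, and the projection itself supplies one. Take points of $E$ whose projections are separated at scale $r$, and give them equal mass. Seen from any one of these points, the $j$th nearest has kernel value at most $5^m/j$, so the energy is bounded by a harmonic sum. For the almost sure lower bound we keep Kaufman's averaging, as in \cite{Fal}, but compare covering numbers directly with capacities. This treats lower and upper dimensions together, with no auxiliary exponents or specially chosen subsequences. The whole proof is in Sections \ref{seccount} and \ref{secproj}. Section \ref{secim} covers other images, and Section \ref{secpack} covers packing dimension.

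The ingredients have precedents. F\"assler and Orponen \cite{FO} chose points from the tubes lying over one projection, and used their non-concentration to prove almost sure constancy of upper box dimension for special families of projections; see also \cite{Orp}. Falconer, Fraser and Shmerkin \cite{FFS} estimated these capacities using separated subsets of $E$ itself, under Assouad dimension hypotheses. Bounding the mean of a reciprocal counting number by a minimal energy, which is in effect our lower bound, appears in Khoshnevisan and Xiao \cite[Lemma 3.2]{KX}, following \cite[Lemma 12]{How}. Howroyd works with weighted packings, which he relates to minimal energies by a separate identity that we do not need. We rely on \cite{Fal,KX} for the contents of \cite{How}, which may well include a weighted packing counterpart of Lemma \ref{upper}. Our contribution is the short route to the capacity theorem and to its packing dimension version.

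\section{Box-counting dimensions by counting}

In this section $E\subset\rn$ is non-empty and compact, and $\mathcal M(E)$ is the set of Borel probability measures on $E$.

\subsection{Capacities and dimension profiles}

We use the definitions of \cite{Fal}. For $r,s>0$ let
$$\phi_r^s(x)\ =\ \min\big\{1,(r/|x|)^s\big\}\qquad(x\in\rn),$$
with $\phi_r^s(0)=1$. The \emph{capacity} $C_r^s(E)\in[1,\infty)$ is given by
\begin{equation}\label{cap}
\frac1{C_r^s(E)}\ =\ \inf_{\mu\in\mathcal M(E)}\iint\phi_r^s(x-y)\,d\mu(x)\,d\mu(y),
\end{equation}
and the double integral is called the \emph{energy} of $\mu$. Let $N_r(E)$ be the least number of sets of diameter at most $r$ needed to cover $E$. The \emph{lower box dimension} and the \emph{lower $s$-box dimension profile} are
\begin{equation}\label{dims}
\lbd E\ =\ \liminf_{r\to0}\frac{\log N_r(E)}{-\log r},\qquad
\lbd^s E\ =\ \liminf_{r\to0}\frac{\log C_r^s(E)}{-\log r},
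\end{equation}
and $\ubd E$ and $\ubd^sE$ are the corresponding upper limits. Since $N_r(E)$ and $C_r^s(E)$ are monotone in $r$, all four limits may be taken along any geometric sequence $r=q^k$ with $0<q<1$.

\subsection{Two bounds for covering numbers}\label{seccount}

The first lemma is the key step. For projections only the case $c=\alpha=1$ is needed, but the general case takes no longer.

\begin{lem}\label{upper}
Let $c>0$ and $0<\alpha\le1$, and let $f:E\to\mathbb R^m$ satisfy
\begin{equation}\label{holder}
|f(x)-f(y)|\ \le\ c|x-y|^\alpha\qquad(x,y\in E).
\end{equation}
Then, with $b$ depending only on $m$, $\alpha$ and ${\rm diam}\,E$,
$$N_{cr^\alpha}(f(E))\ \le\ b\log(1/r)\,C_r^{m\alpha}(E)\qquad(0<r\le\tfrac12).$$
\end{lem}

\begin{proof}
Put $\rho=cr^\alpha$ and $N=N_\rho(f(E))$. Fewer than $N$ closed balls of radius $\rho/2$ cannot cover $f(E)$. So we may choose, one point at a time, a set $S$ of $N$ points of $E$ whose images are more than $\rho/2$ apart.

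Fix $x\in S$ and list $S$ as $x_1=x,x_2,\dots,x_N$ in order of distance from $x$. The balls of radius $\rho/4$ about $f(x_1),\dots,f(x_j)$ are disjoint and lie in the ball of radius $\rho/4+c|x-x_j|^\alpha$ about $f(x)$. Comparing volumes in $\mathbb R^m$,
\begin{equation}\label{rank}
j\ \le\ \Big(1+4\Big(\frac{|x-x_j|}{r}\Big)^{\alpha}\Big)^m\ \le\ \frac{5^m}{\phi_r^{m\alpha}(x-x_j)}.
\end{equation}
This holds for every $x\in S$, so taking the uniform measure on $S$ in \eqref{cap} gives
$$\frac1{C_r^{m\alpha}(E)}\ \le\ \frac1{N^2}\sum_{x\in S}\sum_{y\in S}\phi_r^{m\alpha}(x-y)
\ \le\ \frac1N\sum_{j=1}^N\frac{5^m}{j}\ \le\ \frac{5^m(1+\log N)}{N}.$$
Finally, $N\le(1+4({\rm diam}\,E/r)^\alpha)^m$ by \eqref{rank} with $j=N$, so $5^m(1+\log N)\le b\log(1/r)$ for a suitable $b$.
\end{proof}

The opposite bound is the usual application of the Cauchy--Schwarz inequality; compare \cite[Lemma 2.2]{Fal}.

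\begin{lem}\label{lower}
Let $f:E\to\mathbb R^m$ be continuous, $\mu\in\mathcal M(E)$ and $r>0$. Then
$$(\mu\times\mu)\big\{(x,y):|f(x)-f(y)|\le r\big\}\ \ge\ \frac1{N_r(f(E))}.$$
\end{lem}

\begin{proof}
Cover $f(E)$ by $N=N_r(f(E))$ closed sets of diameter at most $r$. Their preimages, made disjoint, form a Borel partition $A_1,\dots,A_N$ of $E$. The set on the left contains each $A_i\times A_i$, so its measure is at least $\sum_i\mu(A_i)^2\ge1/N$.
\end{proof}

\subsection{Orthogonal projections}\label{secproj}

Let $1\le m\le n$. We need one standard fact about $\gamma_{n,m}$, see \cite[Lemma 3.11]{Mat2}, and include a proof for completeness.

\begin{lem}\label{geom}
There is a number $a$, depending only on $n$, such that
$$\gamma_{n,m}\{V:|\pi_Vx|\le r\}\ \le\ a\,\phi_r^m(x)\qquad(x\in\rn,\ r>0).$$
\end{lem}

\begin{proof}
Let $B$ be the unit ball and $a=2^n/{\rm vol}(B)\ge1$. We may assume that $|x|>r$. Put $\delta=r/|x|$ and call the left-hand side $p$. By rotation invariance, $p\le\gamma_{n,m}\{V:|\pi_Vz|\le\delta\}$ for all $z\in B$. For each $V$ the set $\{z\in B:|\pi_Vz|\le\delta\}$ lies in a box of volume $(2\delta)^m2^{n-m}$. Integrating over $z\in B$ and using Fubini's theorem gives $p\le a\delta^m$.
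\end{proof}

We can now prove the main theorem of \cite{Fal}.

\begin{theo}\label{main}
Let $E\subset\rn$ be non-empty and compact. Every $V\in G(n,m)$ satisfies
\begin{equation}\label{mainineq}
\lbd\pi_VE\ \le\ \lbd^mE\quad\mbox{and}\quad\ubd\pi_VE\ \le\ \ubd^mE,
\end{equation}
and both are equalities for $\gamma_{n,m}$-almost all $V$.
\end{theo}

\begin{proof}
Write $C_k=C^m_{2^{-k}}(E)$ for $k\ge1$, and identify each $V$ isometrically with $\mathbb R^m$. As $\pi_V$ does not increase distances, Lemma \ref{upper} gives
\begin{equation}\label{up}
N_{2^{-k}}(\pi_VE)\ \le\ b\,k\,C_k\qquad\mbox{for all $V$ and all $k$.}
\end{equation}

By \eqref{cap} there is $\mu_k\in\mathcal M(E)$ with energy at most $2/C_k$ for the kernel $\phi^m_{2^{-k}}$. Let
$$p_k(V)\ =\ (\mu_k\times\mu_k)\big\{(x,y):|\pi_Vx-\pi_Vy|\le2^{-k}\big\}.$$
Fubini's theorem and Lemma \ref{geom} give $\int p_k\,d\gamma_{n,m}\le2a/C_k$. The series $\sum_kk^{-2}C_k\,p_k(V)$ therefore has finite integral, so for almost all $V$ its terms are eventually at most $1$. For such $V$, Lemma \ref{lower} gives
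\begin{equation}\label{low}
N_{2^{-k}}(\pi_VE)\ \ge\ \frac1{p_k(V)}\ \ge\ \frac{C_k}{k^2}\qquad\mbox{for all large $k$.}
\end{equation}

Take logarithms, divide by $k\log2$, and pass to lower and upper limits. Then \eqref{up} yields \eqref{mainineq}, and \eqref{low} yields the two reverse inequalities.
\end{proof}

\subsection{H\"older and random images}\label{secim}

The argument also gives Theorems 2.6 and 2.7 of \cite{Fal}, which are applied there to exceptional sets of projections and to fractional Brownian motion.

\begin{theo}
Let $E\subset\rn$ be non-empty and compact.

{\rm (a)} If $f:E\to\mathbb R^m$ satisfies \eqref{holder}, then
$$\lbd f(E)\ \le\ \frac1\alpha\,\lbd^{m\alpha}E\quad\mbox{and}\quad\ubd f(E)\ \le\ \frac1\alpha\,\ubd^{m\alpha}E.$$

{\rm (b)} Let $(\Omega,\mathcal F,\mathbb P)$ be a probability space and let $f_\omega:E\to\mathbb R^m$, $\omega\in\Omega$, be continuous maps with $f_\omega(x)$ jointly measurable in $(\omega,x)$. Suppose that for some $a,s,\beta>0$
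\begin{equation}\label{prob}
\mathbb P\big(|f_\omega(x)-f_\omega(y)|\le r\big)\ \le\ a\,\phi^s_{r^\beta}(x-y)\qquad(x,y\in E,\ r>0).
\end{equation}
Then, almost surely,
$$\lbd f_\omega(E)\ \ge\ \beta\,\lbd^sE\quad\mbox{and}\quad\ubd f_\omega(E)\ \ge\ \beta\,\ubd^sE.$$
\end{theo}

\begin{proof}
For (a), take logarithms in Lemma \ref{upper}, divide by $-\log(cr^\alpha)$ and let $r\to0$.

For (b), put $C_k=C^s_{2^{-k\beta}}(E)$ and choose $\mu_k$ with energy at most $2/C_k$ for the kernel $\phi^s_{2^{-k\beta}}$. Repeat the derivation of \eqref{low} with $f_\omega$, $\mathbb P$ and \eqref{prob} in place of $\pi_V$, $\gamma_{n,m}$ and Lemma \ref{geom}. It shows that almost surely $N_{2^{-k}}(f_\omega(E))\ge C_k/k^2$ for all large $k$. The lower and upper limits of $\log C_k/(k\log2)$ are $\beta\,\lbd^sE$ and $\beta\,\ubd^sE$.
\end{proof}

\section{Packing dimensions of projections}\label{secpack}

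For an arbitrary $E\subset\rn$ and $s>0$, the \emph{packing dimension} and the \emph{packing dimension profile} are, as in \cite{Fal},
$$\pkd E\ =\ \inf\,\sup_i\,\ubd E_i,\qquad\pkd^sE\ =\ \inf\,\sup_i\,\ubd^sE_i,$$
where the infima are over countable covers $\{E_i\}$ of $E$ by non-empty compact sets. Directly from the definition, $\pkd^s$ is monotone and countably stable, and $\pkd^sF\le\ubd^sF$ for non-empty compact $F$.

To treat a Borel set $E$, \cite[Proposition 3.3]{Fal} first passes to a compact subset of nearly the same profile, relying on Howroyd's theory of packing-type measures \cite[Theorem 22]{How}. This can be avoided, because the compact sets that we need do not have to lie in $E$. Recall that a set is \emph{analytic} if it is a continuous image of a complete separable metric space, and that every Borel subset of $\rn$ is analytic \cite[Theorem 13.7]{Kec}. We carry out the familiar exhaustion argument for compact sets, see \cite[Lemma 2.8.1]{BP} and \cite{Fal}, in the parametrising space. This device is standard in descriptive set theory when analytic sets are covered by closed sets; compare \cite{Sol}.

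\begin{prop}\label{test}
Let $E\subset\rn$ be analytic with $\pkd^sE>t\ge0$. There is a countable family of non-empty compact sets $F_i\subset\rn$, each with $\ubd^sF_i>t$, such that every countable cover of $E$ by closed sets has a member containing some $F_i$.
\end{prop}

\begin{proof}
Write $E=g(X)$ with $X$ a complete separable metric space and $g$ continuous. Let $U$ be the union of all open $W\subset X$ with $\pkd^sg(W)\le t$. Countably many of these sets have the same union, so $\pkd^sg(U)\le t$. Hence the closed set $Y=X\setminus U$ is non-empty.

From a countable base of $X$ take those members $W_i$ that meet $Y$ and have bounded image under $g$. As $g$ is continuous, the sets $W_i\cap Y$ form a base of $Y$. Let $F_i$ be the closure of $g(W_i\cap Y)$. If $\ubd^sF_i\le t$, then the inclusion $g(W_i)\subset F_i\cup g(U)$ would give $\pkd^sg(W_i)\le t$ and so $W_i\subset U$, which is false. Thus $\ubd^sF_i>t$.

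If closed sets $K_1,K_2,\dots$ cover $E$, then the closed sets $g^{-1}(K_j)$ cover the complete space $Y$. By Baire's theorem some $g^{-1}(K_j)$ contains some $W_i\cap Y$, and then $F_i\subset K_j$.
\end{proof}

We obtain \cite[Theorem 3.5]{Fal}, which is stated there for Borel sets.

\begin{theo}
Let $E\subset\rn$ be analytic. Then $\pkd\pi_VE\le\pkd^mE$ for every $V\in G(n,m)$, with equality for $\gamma_{n,m}$-almost all $V$.
\end{theo}

\begin{proof}
If compact sets $E_i$ cover $E$, then the compact sets $\pi_VE_i$ cover $\pi_VE$, and $\ubd\pi_VE_i\le\ubd^mE_i$ by Theorem \ref{main}. This proves the inequality, and also equality when $\pkd^mE=0$.

Otherwise let $0\le t<\pkd^mE$ and take the sets $F_i$ of Proposition \ref{test} with $s=m$. By Theorem \ref{main}, almost every $V$ satisfies $\ubd\pi_VF_i>t$ for all $i$. Fix such a $V$, and let compact sets $K_1,K_2,\dots$ cover $\pi_VE$. The closed sets $\pi_V^{-1}(K_j)$ cover $E$, so $\pi_VF_i\subset K_j$ for some $i$ and $j$, and therefore $\ubd K_j>t$. Hence $\pkd\pi_VE\ge t$. Letting $t$ increase to $\pkd^mE$ along a sequence completes the proof.
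\end{proof}

\end{document}
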